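\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Disc}{\operatorname{Disc}}

\title{On realizing braid monodromy factorizations over a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Orevkov's theorem, in the full form stated by Kharlamov and Kulikov, that every braid monodromy factorization with algebraic factors is realized over the unit disc by an algebraic curve. The curve comes from one formula, a weighted sum of local models composed with M\"obius maps. The proof needs no approximation theorem, no Riemann mapping theorem and no computation in the braid group. It also bounds the degree of the curve linearly in the length of the factorization, and this order of growth is optimal.
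\end{abstract}

\maketitle

\section*{Introduction}

The roots of a polynomial $P(z,w)$, monic in $w$, form a braid when $z$ goes around a critical value. The critical values in a disc thus give a word in such braids, the braid monodromy factorization (bmf) of $P$ over the disc. Rudolph \cite{R} proved that every quasipositive braid is the boundary braid of an algebraic curve over a disc. Orevkov \cite{O} proved that every word in local braids of algebraic curves is a bmf. Kharlamov and Kulikov \cite[Theorem 2.1]{KK} reproved this in a form which allows several critical points in one fiber and puts the curve in general position outside the unit disc. That theorem, the goal of the first two sections of \cite{KK}, is our subject. The isotopy theorems in the later sections of \cite{KK} are separate results and are not treated here.

The proof in \cite{KK} rests on a stable equivalence theorem derived from Garside's theory, on resolution of singularities, on elementary transformations of ruled surfaces and on Viro's patchworking. These produce the given bmf over some domain. The Riemann mapping theorem and polynomial approximation with prescribed jets then make the domain round. Rudolph's argument for quasipositive braids also builds an auxiliary disc first and uniformizes it afterwards. (We know \cite{O} only through its abstract and the account in \cite{KK}, and make no detailed comparison with it.)

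We work on the round disc from the start. The factorization is encoded by a chain of polynomial discs in the space of monic polynomials. We place these discs far apart in the hyperbolic metric and add them up, with weights that preserve the singularities; this is formula \eqref{glue}. Two elementary estimates show that the sum has the required bmf. Sard's theorem gives general position outside the disc, and nothing else is quoted beyond the standard description of the braid group.

Several of the ideas have earlier sources. Viewing a curve as an analytic disc in the space of polynomials, and perturbing it by a term linear in $w$, are found in \cite{R}. Discs joined by arcs in this space are used by J\"oricke \cite{J}, and products of analytic discs are studied by Dharmasena and Poletsky \cite{DP}. Separating the pieces by scale is the principle of patchworking \cite{V}. Adding two maps and subtracting their common value is the usual pregluing of holomorphic curves, and our weights imitate barycentric interpolation. What we add is a version of this sum which is algebraic, keeps arbitrary singularities, and needs no analytic correction.

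Section 1 recalls the definitions and encodes factorizations by chains. Section 2 proves the theorem. Section 3, which the proof does not use, estimates the degree.

\section{Factorizations and chains of discs}

\subsection{Braid monodromy over a disc}
Fix $m\ge2$. Let $\A$ be the affine space of monic polynomials of degree $m$ in $w$, and let $X\subset\A$ be the set where the discriminant $\Disc$ is nonzero. The set $X$ is open and path connected, and the braid group is $B_m=\pi_1(X,p_0)$ for a fixed $p_0\in X$. Paths are composed from left to right. The norm of a polynomial in $w$ is the Euclidean norm of its coefficients. We put $D=\{|z|\le1\}$, and regard a polynomial $P(z,w)$, monic of degree $m$ in $w$, as a map $z\mapsto P(z,\cdot)\in\A$.

A \emph{critical value} of a continuous map $f:D\to\A$ is a point $a$ with $f(a)\notin X$. Call $f$ \emph{admissible} if it has finitely many critical values and none on $\partial D$.

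Let $a$ be a critical value of an admissible $f$. Take disjoint open discs $E_i\subset\C$, one around each of the distinct roots of $f(a)$. Take a closed disc $U$ around $a$, containing no other critical value, over which all roots of $f$ stay in $\bigcup E_i$. Let $z$ go once counterclockwise around $\partial U$, starting at $z'$. Moving only the roots in $E_i$, with the others at rest, gives a loop in $X$. Keep the loops that belong to multiple roots of $f(a)$, and carry them to $p_0$ along a path $c$ in $X$ from $p_0$ to $f(z')$. We get commuting braids $\beta_1,\dots,\beta_t$. Their formal product $\beta_1\cdot\ldots\cdot\beta_t$, in which the order is ignored, is the \emph{local factor} of $f$ at $a$ along $c$. It is unchanged when $E_i$ and $U$ shrink and $c$ is prolonged accordingly. Replacing $c$ by $\gamma c$, with $\gamma\in B_m$, conjugates all the $\beta_i$ by $\gamma$.

Now choose a path $\mu$ in $X$ from $p_0$ to $f(-1)$. Join $-1$ to the small discs $U_j$ around the critical values by disjoint simple paths $l_j$, numbered so that the product of the loops $l_j\,\partial U_j\,l_j^{-1}$ is homotopic to $\partial D$ in the complement of the critical values. If $b_j$ is the local factor along $\mu\,f(l_j)$, the word $b_1\cdot\ldots\cdot b_n$ is a \emph{bmf} of $f$.

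A local factor is \emph{algebraic} if it is the local factor at $u=0$, along some path, of a polynomial $g(u,w)$ which is monic of degree $m$ in $w$ and has no multiple factors. These are exactly the conjugates of the standard forms of \cite[\S2.2]{KK}. The semigroup $\mathcal P$ of \cite[\S2.3]{KK} consists of the words in algebraic local factors, modulo Hurwitz moves. We shall realize every such word letter by letter, so Hurwitz moves play no role.

\begin{lemma}\label{inv}
Let $f_t$, $0\le t\le1$, be a continuous family of admissible maps with the same critical values. Suppose that for each critical value $a$ the number of distinct roots of $f_t(a)$ is independent of $t$. Then $f_0$ and $f_1$ have the same bmf's.
\end{lemma}

\begin{proof}
Fix the paths $l_j$ and prolong $\mu$ by $t\mapsto f_t(-1)$. Discs $E_i$ and $U$ chosen for $f_{t_0}$ also serve for $t$ near $t_0$. Indeed, the roots move continuously, and by hypothesis a multiple root of $f_{t_0}(a)$ cannot split. All the loops in the definition then vary continuously in $X$, so their classes are locally constant in $t$.
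\end{proof}

\subsection{Chains}

\begin{definition}
A \emph{cell} is a polynomial map $f:\C\to\A$ with $f(D\setminus\{0\})\subset X$. It is \emph{regular} if $f(0)\in X$ and \emph{singular} otherwise. Its \emph{track} is the image of the upper unit semicircle, run from $-1$ to $1$. A \emph{chain} is a sequence of cells $f_1,\dots,f_L$ with
\[
f_k(-1)=p_{k-1},\qquad f_k(1)=p_k\qquad(1\le k\le L)
\]
for some $p_1,\dots,p_L\in X$. The track of the chain is the product of the tracks of its cells.
\end{definition}

To each singular cell $f_k$ of a chain assign its local factor at $0$ along the following path: the tracks of $f_1,\dots,f_{k-1}$, and then the image under $f_k$ of the radius from $-1$ towards $0$. The word formed by these factors, in order of increasing $k$, is the \emph{monodromy} of the chain.

\begin{lemma}\label{chain}
Every word $b_1\cdot\ldots\cdot b_n$ in algebraic local factors is the monodromy of a chain.
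\end{lemma}

\begin{proof}
Any path in $X$ is homotopic, with fixed ends, to the track of a sequence of regular cells. To see this, cut it into pieces so short that each piece, going from $p$ to $q$ say, lies in a ball contained in $X$ and centered at $p$. The cell $u\mapsto p+\frac{1+u}2(q-p)$ maps $D$ into the same ball, so its track can replace the piece.

Let $b_j$ come from the polynomial $g_j(u,w)$. After rescaling $u$, the map $g_j$ is a singular cell, and $b_j$ is its local factor along some path $c_j$ from $p_0$ to $g_j(-1)$ followed by the image of the radius. Suppose that a chain with track $\tau$ has monodromy $b_1\cdot\ldots\cdot b_{j-1}$; for $j=1$ take the empty chain. Append regular cells following the path $\tau^{-1}c_j$, and then append $g_j$. The new chain has monodromy $b_1\cdot\ldots\cdot b_j$.
\end{proof}

Given a chain, fix an \emph{even} integer $M\ge2$ such that, for every $k$,
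\begin{equation}\label{M}
M\ge\deg_u f_k,\qquad M\ge\operatorname{ord}_{u=0}\Disc f_k(u).
\end{equation}

\begin{lemma}\label{margin}
There is $\eta>0$ such that $p\in X$ whenever $p\in\A$ and $\|p-f_k(u)\|\le\eta|u|^M$ for some $k$ and some $u\in D\setminus\{0\}$.
\end{lemma}

\begin{proof}
The polynomial $\Disc f_k(u)$ has no zeros in $D\setminus\{0\}$. By \eqref{M} there is $\delta>0$ with $|\Disc f_k(u)|\ge\delta|u|^M$ on $D$ for all $k$. Let $K>0$ be a Lipschitz constant for $\Disc$ on the closed $1$-neighborhood of $\bigcup f_k(D)$. Any positive $\eta<\min(1,\delta/K)$ will do.
\end{proof}

\section{Polynomials with a prescribed factorization}

Throughout this section $f_1,\dots,f_L$ is a chain with monodromy $b$, and $M,\eta$ are as above.

\subsection{A topological model}
The substitution $z=\tanh(x+iy)$ identifies $D$ with the strip $|y|\le\pi/4$, completed by the two ends $x=\pm\infty$, which correspond to $z=\pm1$. For $T>0$ and $1\le k\le L$ put
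\[
z_k=\tanh 2kT,\qquad
\phi_k=\frac{z-z_k}{1-z_kz}=\tanh(x-2kT+iy).
\]
The walls $x=3T,5T,\dots,(2L-1)T$ cut $D$ into closed pieces $V_1,\dots,V_L$, with $z_k\in V_k$. As $T\to\infty$, uniformly on $V_k$,
\begin{equation}\label{limits}
\phi_j\to1\quad(j<k),\qquad \phi_j\to-1\quad(j>k).
\end{equation}

Choose a continuous nondecreasing map $\theta$ of $[-\infty,\infty]$ to itself, with $\theta(x)=x$ for $|x|\le T/2$ and $\theta(x)=\pm\infty$ for $\pm x\ge T$. On $V_k$ put
\[
\psi_k=\tanh\bigl(\theta(x-2kT)+iy\bigr),\qquad \hat f=f_k(\psi_k).
\]
Thus $\psi_k$ equals $\phi_k$ near $z_k$, vanishes only at $z_k$, and collapses the lines $x=(2k\pm1)T$ to $\pm1$. The two definitions of $\hat f$ on the wall between $V_k$ and $V_{k+1}$ both give $p_k$. Hence $\hat f:D\to\A$ is continuous.

\begin{lemma}\label{model}
Let $F:D\to\A$ be continuous, with $\|F-\hat f\|\le\eta|\psi_k|^M$ on $V_k$ for every $k$. Then $F$ is admissible and $b$ is a bmf of $F$.
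\end{lemma}

\begin{proof}
First take $F=\hat f$. Its critical values are the $z_k$ for which $f_k$ is singular, and near $z_k$ it equals $f_k(\phi_k)$. Go from $-1$ along the upper edge of the strip to $x=(2k-1)T$, then down to the real axis, then along that axis towards $z_k$. These paths pass above the earlier points $z_j$. After a small push they are therefore disjoint, and increasing $k$ is the correct order. Their images under $\hat f$ are, up to parametrization, the paths that define the monodromy of the chain. So $b$ is a bmf of $\hat f$.

In general put $F_t=\hat f+t(F-\hat f)$, $0\le t\le1$. By Lemma \ref{margin}, $F_t(z)\in X$ unless $z$ is one of the $z_k$. Moreover $F_t(z_k)=f_k(0)$ for all $t$. Now apply Lemma \ref{inv}.
\end{proof}

\subsection{The gluing formula}
Put $\Pi(z)=\prod_{k=1}^L(z-z_k)^M$ and
\begin{equation}\label{glue}
G=\Pi\cdot\Bigl(\,\sum_{k=1}^L\frac{f_k(\phi_k)}{\phi_k^M}-\sum_{k=1}^{L-1}p_k\Bigr).
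\end{equation}
By \eqref{M}, the $k$-th fraction is a polynomial of degree at most $M$ in $1/\phi_k=(1-z_kz)/(z-z_k)$. Hence $G$ is a polynomial,
\[
G=h(z)w^m+r_1(z)w^{m-1}+\dots+r_m(z),\qquad \deg h,\ \deg r_i\le ML.
\]

\begin{lemma}\label{est}
If $T$ is large, then $h$ has no zeros in $D$, and $\|G/h-\hat f\|\le\frac12\eta|\psi_k|^M$ on $V_k$ for every $k$.
\end{lemma}

\begin{proof}
Work on $V_k$, with $o(1)$ meaning uniformly small as $T\to\infty$. Since $M$ is even, \eqref{limits} shows that the $j$-th fraction in \eqref{glue} tends to $p_j$ if $j<k$ and to $p_{j-1}$ if $j>k$. These limits cancel the second sum exactly. So
\[
G=\frac{\Pi}{\phi_k^M}\bigl(f_k(\phi_k)+\phi_k^M e\bigr),\qquad
h=\frac{\Pi}{\phi_k^M}\bigl(1+\phi_k^M e_0\bigr),
\]
where $e=o(1)$ is a polynomial in $w$ with coefficients depending on $z$, and $e_0$ is its coefficient of $w^m$. The function $\Pi/\phi_k^M$ has no zeros or poles on $V_k$, and $|\phi_k|\le1$. Hence $h\ne0$ on $V_k$ for large $T$, and
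\[
\frac Gh-f_k(\phi_k)=\phi_k^M\,\frac{e-e_0f_k(\phi_k)}{1+\phi_k^Me_0}=\phi_k^M\,o(1).
\]
Where $|x-2kT|\le T/2$ we have $\psi_k=\phi_k$, and this is the required estimate. At every other point of $V_k$, the numbers $\phi_k$ and $\psi_k$ are both $1+o(1)$ or both $-1+o(1)$. There $G/h-\hat f=o(1)$ while $|\psi_k|^M=1+o(1)$, so the estimate holds as well.
\end{proof}

\subsection{The realization theorem}
A \emph{critical point} of the curve $P=0$ is a solution of $P=P_w=0$. It is \emph{non-degenerate} if $P_zP_{ww}\ne0$ there, that is, if the curve is smooth at this point and simply tangent to the fiber.

\begin{theorem}[{\cite{O}, \cite[Theorem 2.1]{KK}}]\label{main}
Let $b\in\mathcal P$. One can find an integer $N\ge1$ and a polynomial $P=w^m+q_1(z)w^{m-1}+\dots+q_m(z)$ with the following properties.
\begin{enumerate}
\item[(i)] $\deg q_i\le iN$ for all $i$.
\item[(ii)] If $\alpha_i$ is the coefficient of $z^{iN}$ in $q_i$, the roots of $w^m+\alpha_1w^{m-1}+\dots+\alpha_m$ are distinct.
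\item[(iii)] Over $|z|\ge1$ the curve $P=0$ has only non-degenerate critical points; in particular it is smooth there.
\item[(iv)] $b$ is a bmf of $P$ over the unit disc.
\end{enumerate}
For any chain of $L$ cells with monodromy $b$, and any even $M\ge2$ satisfying \eqref{M}, one can take $N=ML+1$.
\end{theorem}

\begin{proof}
Take a chain with monodromy $b$ (Lemma \ref{chain}) and fix $T$ as in Lemma \ref{est}. Multiplying the roots of $G$ by $h$ gives the monic polynomial
\[
Q(z,w)=h^{m-1}G(z,w/h)=w^m+\sum_{i=1}^m h^{i-1}r_i\,w^{m-i}.
\]
Put $N=ML+1$, $d=mN-ML$, and
\[
P=Q+\Pi\cdot(\varepsilon_0z^d+\varepsilon_1w+\varepsilon_2),
\]
where the $\varepsilon_i\in\C$ are small and $\varepsilon_0\ne0$.

\emph{Properties (i) and (ii).} We have $\deg(h^{i-1}r_i)\le iML<iN$, and $\Pi$ is monic of degree $ML<N$. So (i) holds, and the polynomial in (ii) is $w^m+\varepsilon_0$.

\emph{Property (iv).} Over $D$ consider
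\[
F=h^{-m}P(z,hw)=G/h+h^{-m}\Pi\cdot(\varepsilon_0z^d+\varepsilon_1hw+\varepsilon_2).
\]
The functions $h$ and $1/h$ are bounded on $D$, and $\Pi/\psi_k^M$ is bounded on $V_k$. By Lemma \ref{est}, $F$ satisfies the hypothesis of Lemma \ref{model} for all sufficiently small $\varepsilon_i$. Hence $b$ is a bmf of $F$. The function $h$ has a continuous logarithm on $D$. Multiplying the roots of $F$ by $\exp(t\log h)$, $0\le t\le1$, deforms $F$ into $P$, and Lemma \ref{inv} gives (iv).

\emph{Property (iii).} Fix $\varepsilon_0$. On the open set $\{\Pi\ne0\}\subset\C^2$, which contains $\{|z|\ge1\}$, write $P=\Pi\cdot(R+\varepsilon_1w+\varepsilon_2)$, where $R=Q/\Pi+\varepsilon_0z^d$. The critical points in this set form the fiber over $(\varepsilon_1,\varepsilon_2)$ of the map
\[
\Phi=(-R_w,\ wR_w-R).
\]
The Jacobian of $\Phi$ is $-R_zR_{ww}$, which at a critical point equals $-P_zP_{ww}/\Pi^2$. By Sard's theorem the regular values of a smooth map are dense. Taking for $(\varepsilon_1,\varepsilon_2)$ a small regular value of $\Phi$ gives (iii).
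\end{proof}

\section{The degree of the realization}

Over a round disc, $N$ admits no bound in terms of the types of the factors alone \cite[Remark 2.3]{KK}. The effective bound mentioned there concerns an auxiliary domain. Theorem \ref{main} gives a bound over the round disc once the conjugating braids are counted. Let $|\gamma|$ be the word length of $\gamma\in B_m$ in the standard generators $a_1,\dots,a_{m-1}$.

\begin{corollary}
For every finite set $S$ of algebraic local factors there is a constant $C$ such that each word
\[
b=(\gamma_1s_1\gamma_1^{-1})\cdot\ldots\cdot(\gamma_ns_n\gamma_n^{-1}),\qquad s_j\in S,\quad\gamma_j\in B_m,
\]
is realized as in Theorem \ref{main} with $N\le C\bigl(n+\sum|\gamma_j|\bigr)$.
\end{corollary}

\begin{proof}
For each $a_i^{\pm1}$ fix a chain of regular cells whose track represents it. For each $s\in S$ fix a chain with monodromy $s$, and append regular cells so that its track becomes a null-homotopic loop. Concatenate these chains according to the expression $\gamma_1s_1\gamma_1^{-1}\cdots\gamma_ns_n\gamma_n^{-1}$, with each $\gamma_j$ written as a shortest word. The result has monodromy $b$ and $O(n+\sum|\gamma_j|)$ cells. All cells come from a fixed finite list, so one value of $M$ serves for all $b$.
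\end{proof}

Linear growth already occurs with two simple tangencies.

\begin{proposition}
Let $m=3$, $k\ge1$ and $b=a_1\cdot(a_2^{2k}a_1a_2^{-2k})$. If $P$ has properties \textup{(i)} and \textup{(iv)}, then $N\ge k/36$.
\end{proposition}

\begin{proof}
The braid $a_1a_2^{2k}a_1a_2^{-2k}$ is pure, and its first and third strands have linking number $k$. So the roots $w_1,w_2,w_3$ of $P$ are continuous functions on $\partial D$, and one of their differences has winding number $k$. Let $d_1,\dots,d_6$ be the differences $w_i-w_j$, $i\ne j$. For any $\zeta$ with $|\zeta|=1$, some $\zeta d_i$ is real at $2k$ or more points of $\partial D$. At these points the function
\[
\rho=\prod_{i,j=1}^6\bigl(\zeta d_i-\overline{\zeta d_j}\bigr)
\]
vanishes. It is symmetric in the $w_i$ and, separately, in the $\bar w_i$, and has total degree $36$. Hence it is a polynomial of weight $36$ in the $q_i$ and $\bar q_i$, where $q_i$ and $\bar q_i$ have weight $i$. By (i), on $\partial D$ it is a trigonometric polynomial of degree at most $36N$. It is nonzero at $z=1$ for all but finitely many $\zeta$, because no $d_i(1)$ vanishes. Therefore $2k\le72N$.
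\end{proof}

\end{document}
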